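# A Short Proof of the Detection Threshold for Degree Corrections in Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Sen found the sharp threshold for detecting rare degree corrections in a stochastic block model, and showed that a weighted Higher Criticism Test attains it. We give a short, self-contained proof. The lower bound comes from one moment of the likelihood ratio, of order between 1 and 2, with no truncation. The upper bound comes from the fact that the number of vertices of large degree has variance at most twice its mean, and needs no local limit theorem. The argument covers unknown communities of unequal sizes, where it corrects the constant originally stated. The same lemmas handle dense signals and very sparse graphs, and show when the Maximum Degree Test fails.

## 1. Introduction

Block models are a common description of community structure in network data. In the Stochastic Block Model (SBM) of Holland, Laskey and Leinhardt (1983), all vertices of a community have the same expected degree. Observed networks often contain hubs, and to accommodate them Karrer and Newman (2011) attached a degree correction to each vertex. A user of these models must then decide whether the corrections are needed. Yan et al. (2014) approached this question through the likelihood ratio. Mukherjee and Sen (2017), cited below as [MS], determined how rare and weak the corrections can be while remaining detectable. Our purpose is to simplify the proof of their result.

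Let $\mathcal C$ be a partition of $[n]$ into $k$ communities, and put $p=a/n$ and $q=b/n$. Set $p_{ij}=p$ if $i$ and $j$ share a community, and $p_{ij}=q$ otherwise. Under $\mathbb P_\Theta^{\mathcal C}$, where $\Theta=(\theta_1,\dots,\theta_n)$, the edge indicators $Y_{ij}=Y_{ji}$, $i<j$, are independent with means $\min(\theta_i\theta_jp_{ij},1)$.

Let $s=\lceil n^{1-\alpha}\rceil$ with $\alpha\in(0,1)$. Let $\Xi(s,A)$ consist of the vectors with $s$ coordinates at least $1+A$ and all others equal to $1$. We test
$$H_0:\Theta=\mathbf 1\qquad\text{against}\qquad H_1:\Theta\in\Xi(s,A).$$
With $\mathcal C$ ranging over the class $\mathcal S_k^\nu$ defined below, the risk of a test is
$$\max_{\mathcal C}\mathbb P^{\mathcal C}_{\mathbf 1}(\text{reject})+\sup_{\Theta\in\Xi(s,A)}\max_{\mathcal C}\mathbb P^{\mathcal C}_\Theta(\text{accept}).$$
A sequence of tests is *powerful* if its risk tends to $0$, and *powerless* if the lower limit of its risk is at least $1$.

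The main theorem of [MS] is the sharp threshold for $\alpha>1/2$ and $b\gg\log n$. It appears here as Theorems 2–4. The only earlier proof we know is that of [MS], which builds on Mukherjee, Mukherjee and Sen (2018). For independent observations, the shape of the boundary is due to Ingster (1997) and Donoho and Jin (2004); see Cai and Wu (2014) and Kipnis (2021) for general versions. In a graph the degrees are dependent, and much of the work in [MS] goes into this dependence. Our proof differs as follows.

**(a)** The lower bound in [MS] is a truncated second moment calculation. It needs a carefully weighted truncation event, tail bounds under two tilted laws, and an enumeration of types of vertex pairs. We bound one untruncated moment of the likelihood ratio (Lemma 3).

**(b)** The upper bound in [MS] splits a variance into five sums, and controls the covariances by local limit estimates for combinations of binomials. We replace all of this by an application of Bessel's inequality (Lemma 2).

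**(c)** For unknown communities, [MS] invokes the recovery results of Gao et al. (2018). We use a direct union bound, valid however large the $\theta_i$ are.

**(d)** To show that the Maximum Degree Test can fail, [MS] derives a Gumbel limit, assuming $b\gg\log^3 n$. We use a coupling, and need only $b\gg\log n$.

The underlying devices are known. Lemma 3 combines a change of measure, the subadditivity of a concave power, and Jensen's inequality. This combination is used for branching martingales by Hardy and Harris (2006), and in information theory by Hayashi (2011). Lemma 2 rests on the projections of Hoeffding (1948), and is a special case of the variance drop lemma of Madiman and Barron (2007). Lemma 1 goes back to Kolmogorov (1929), and we prove it by the usual Gärtner–Ellis tilting argument. Union bounds over partitions are standard in exact recovery (Abbe, Bandeira and Hall, 2016). What is new is the use of these devices in this problem. All three lemmas are proved in full, and no result of [MS] is used.

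### Assumptions and Notation

As in [MS], we assume the following.

- **(I)** The class $\mathcal S_k^\nu$ consists of the partitions whose $k$ communities have sizes in $[n/(k\nu),\,n\nu/k]$. When $\nu=1$, $k$ divides $n$.
- **(II)** The numbers $k\ge2$ and $\nu\ge1$ are fixed.
- **(III)** The parameters $b<a\le n/2$ are known, $\liminf b>0$, and $0<\liminf b/a\le\limsup b/a<1$. The limits $\tau_a=\lim p$ and $\tau_b=\lim q$ exist.

We usually drop the superscript $\mathcal C$, and write $\mathbb P_0$ for the null law. We write $\mathbb P_S$ for the law with $\theta_i=1+A$ on $S$ and $\theta_i=1$ elsewhere. We put $u=\sqrt{2\log n}$ and $x_+=\max(x,0)$. Error terms are uniform over vertices, partitions and alternatives.

The set $\Xi(s,A)$ grows as $A$ decreases. So we may decrease $A$ when proving that a test is powerful, and increase $A$ when proving that it is powerless.

## 2. Tests

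Fix $\mathcal C$ and constants $\beta_1,\beta_2>0$. Let $w_{ij}=\beta_1$ within communities and $w_{ij}=\beta_2$ across communities. Define
$$\sigma_i^2=\sum_{j\ne i}w_{ij}^2p_{ij}(1-p_{ij}),\qquad D_i=\frac1{\sigma_i}\sum_{j\ne i}w_{ij}(Y_{ij}-p_{ij}),\qquad N(t)=\#\{i:D_i>t\}.$$
The first three tests below are those of [MS].

**Total Degree Test.** Reject when the number of edges exceeds its null mean by more than $K_n\sqrt{na}$, where $K_n\to\infty$ slowly. The null mean depends on $\mathcal C$ only through the community sizes.

**The Higher Criticism Tests.** Reject when, for some integer $0<t<\sqrt{10\log n}$,
$$N(t)-\mathbb E_0N(t)>\sqrt{\log n\cdot\operatorname{Var}_0N(t)}.$$

**The Maximum Degree Tests.** Reject when $\max_iD_i>u\sqrt{1+\delta}$, for a fixed $\delta>0$.

If $\nu=1$ and $\beta_1=\beta_2$, these tests use only the ordinary degrees and do not depend on $\mathcal C$. In general we need two stages.

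**Two-Stage Tests.** The first stage either rejects or returns a partition $\hat{\mathcal C}$. The second stage runs one of the tests above with $\hat{\mathcal C}$ in place of $\mathcal C$. Call a first stage *reliable* if:

- under $H_0$ it returns $\mathcal C$ with probability tending to $1$;
- under $H_1$ it returns a partition other than $\mathcal C$ with probability tending to $0$.

An estimator that is strongly consistent under both hypotheses is reliable. Here is an explicit first stage. Put $g=(p-q)/(2k\nu^2)$. Call $\mathcal C'\in\mathcal S_k^\nu$ *admissible* if, for every community $B'$ of $\mathcal C'$, no vertex outside $B'$ has more than $(q+g)|B'|$ neighbours in $B'$. The *admissible search* returns any admissible partition, and rejects if there is none.

## 3. Main Results

### 3.1. Dense Signal Regime $\alpha\le1/2$

**Theorem 1.** *Let $\alpha\le1/2$.*

**i.** *If $s^2A^2a/n\to\infty$, the Total Degree Test, centred with the true community sizes, is powerful.*

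**ii.** *If $s^2A^2a/n\to0$, all tests are powerless.*

### 3.2. Sparse Signal Regime $\alpha>1/2$ with $a,b\gg\log n$

Define
$$c_{\max}(\alpha)=(1-\sqrt{1-\alpha})^2,\qquad c(\alpha)=\begin{cases}\alpha-\frac12,&\frac12<\alpha<\frac34,\\ c_{\max}(\alpha),&\frac34\le\alpha<1.\end{cases}$$
Two quantities measure the evidence at a vertex. The first is the information in its edges, and the second is the part captured by $D_i$:
$$I_i=\sum_{j\ne i}\frac{p_{ij}}{1-p_{ij}},\qquad J_i=\frac1{\sigma_i^2}\Big(\sum_{j\ne i}w_{ij}p_{ij}\Big)^2.$$
Both are of order $a$, and are constant on each community. Let $I$ and $J=J(\beta_1,\beta_2)$ be their minima over $i$ and over $\mathcal C\in\mathcal S_k^\nu$. The minimum of $I_i$ occurs in a smallest possible community, so
$$I\sim\frac1{k\nu}\,\frac a{1-p}+\Big(1-\frac1{k\nu}\Big)\frac b{1-q}.\tag{3.1}$$

By Cauchy–Schwarz, $J\le I$. For the weights $\beta_1^*=1/(1-\tau_a)$ and $\beta_2^*=1/(1-\tau_b)$, both $\sum_jw_{ij}p_{ij}$ and $\sigma_i^2$ equal $(1+o(1))I_i$. Hence
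$$J(\beta_1^*,\beta_2^*)\sim I.\tag{3.2}$$
These are the weights of [MS], up to a common factor that does not affect the tests.

Theorems 2–5 assume $\alpha>1/2$ and $b\gg\log n$, and hold for every $\nu\ge1$.

**Theorem 2.** *If $\limsup A^2I/(2\log n)<c(\alpha)$, all tests are powerless, even when $\mathcal C$ is known.*

**Theorem 3.** *Fix $\beta_1,\beta_2>0$, and compute the tests with the true $\mathcal C$.*

**i.** *If $\liminf A^2J/(2\log n)>c(\alpha)$, the Higher Criticism Test is powerful.*

**ii.** *If $\liminf A^2J/(2\log n)>c_{\max}(\alpha)$, the Maximum Degree Test is powerful for all small $\delta>0$.*

**Theorem 4.** *The admissible search is reliable. With any reliable first stage and the weights $\beta_1^*,\beta_2^*$, the following hold.*

**i.** *If $\liminf A^2I/(2\log n)>c(\alpha)$, the two-stage Higher Criticism Test is powerful.*

**ii.** *If $\liminf A^2I/(2\log n)>c_{\max}(\alpha)$, the two-stage Maximum Degree Test is powerful for all small $\delta>0$.*

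**Remark.** In [MS] the signal strength is written $A^2=C\log n/\sigma_{n0}^2$, where $\sigma_{n0}^2=\frac1ka(1-p)+\frac{k-1}kb(1-q)$. For $\nu=1$, (3.1) gives
$$\frac{\sigma_{n0}^2}I\to\rho^*=\frac{\tau_a(1-\tau_a)+(k-1)\tau_b(1-\tau_b)}{\frac{\tau_a}{1-\tau_a}+(k-1)\frac{\tau_b}{1-\tau_b}},$$
with $\rho^*=1$ when $\tau_a=0$. Theorems 2 and 4 therefore place the threshold at $C=2\rho^*c(\alpha)$, which is the constant $C_{\rm sparse}(\alpha)$ of [MS].

Likewise, if $\nu=1$ and either $\tau_a>0$ or $\beta_1=\beta_2$, then $\sigma_{n0}^2/J$ tends to the constant $\rho_k(\beta_1,\beta_2)$ of [MS]. Since (3.1) decreases in $\nu$, Theorem 2 implies the lower bound of [MS] for every $\nu$. Section 4 discusses the remaining cases of the upper bounds.

**Theorem 5.** *Fix $\beta_1,\beta_2>0$, and suppose $\limsup A^2J/(2\log n)<c_{\max}(\alpha)$. For every sequence $t_n$, the test that rejects when $\max_iD_i>t_n$ is powerless, even when $\mathcal C$ is known.*

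If $\nu=1$ and $\tau_a>0$, then $\tau_a>\tau_b>0$ makes Cauchy–Schwarz strict in the limit, so $\lim J(1,1)/I<1$. The ordinary maximum degree then misses the threshold even for $\alpha\ge3/4$.

### 3.3. Sparse Signal Regime $\alpha>1/2$ with $a,b\ll\log n$

**Theorem 6.** *Let $\alpha>1/2$ and $a\ll\log n$. Put $\Lambda=\log n\big/\big(\frac ak+\frac{(k-1)b}k\big)$, and let $1+A=\Lambda^\gamma$ with $\gamma>0$.*

**i.** *If $\gamma<\alpha$, all tests are powerless.*

**ii.** *If $\gamma>\alpha$, a test based on the ordinary maximum degree is powerful.*

## 4. The Role of the Assumptions

**Community Sizes.** For $a\ll n$, the upper bounds in [MS] are stated with the balanced constant $2c(\alpha)$ for every $\nu$. This cannot hold for $\nu>1$, because all the corrections may lie in the smallest community. For example, take $k=\nu=2$ and $\log n\ll a=2b\ll n$. Then $\sigma_{n0}^2\sim3b/2$ and $I\sim5b/4$, so by Theorem 2 no test works for $C<\frac{12}5c(\alpha)$. Theorems 2 and 4 give the correct constant for all $\nu$. They also cover unbalanced dense graphs, for which [MS] gives no sharp constant.

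**Unequal Weights When $\tau_a=0$.** Here [MS] defines $\rho_k(\beta_1,\beta_2)$ by a convention that does not involve $b/a$. If $\beta_1\ne\beta_2$, it should be replaced by $\sigma_{n0}^2/J$, which does involve $b/a$. Theorems 3 and 5 show that this gives the exact constant for the Maximum Degree Test. The optimal test has equal weights in this regime and is unaffected.

**Scope.** The admissible search is exhaustive, and we make no claim about its running time. We do not reprove the Gumbel limit of [MS], which is no longer needed, and we do not treat unknown $a,b$. The counterpart of Theorem 6 in [MS] is stated for $a\lesssim\log n$, but its proof uses $\Lambda\to\infty$, which is what we assume.

## 5. Properties of Degrees and Likelihood Ratios

The lemmas of this section are proved in Appendix B.

### 5.1. Moderate Deviations

**Lemma 1.** *Let $Z=Z_n$ be a sum of independent centred variables, uniformly bounded by $o(1/u)$, with $\operatorname{Var}Z\to1$. If $t/u\to x\in\mathbb R$, then $\mathbb P(Z>t)=n^{-x_+^2+o(1)}$.*

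Suppose that $b\gg\log n$ and that the edges at $i$ have means $(1+o(1))p_{ij}$. The summands of $D_i$ are $O(b^{-1/2})=o(1/u)$, and $\operatorname{Var}D_i\to1$. Thus
$$\mathbb P(D_i-\mathbb ED_i>t)=n^{-x_+^2+o(1)}\qquad\text{when }t/u\to x.\tag{5.1}$$
This is uniform in $i$ and $\mathcal C$, because the lemma applies to any sequence of choices.

### 5.2. A Variance Bound

**Lemma 2.** *Let the edges be independent, with arbitrary means. Let $N=\sum_if_i$, where $f_i\in\{0,1\}$ depends only on $(Y_{ij})_{j\ne i}$. Then $\operatorname{Var}N\le2\,\mathbb EN$.*

Put $\mu=\mathbb E_0N$ and $\Delta=\mathbb E_\Theta N-\mu$. When $\Delta>0$, Chebyshev's inequality gives
$$\mathbb P_\Theta(N\le\mu+\Delta/2)\le8(\mu+\Delta)/\Delta^2,\tag{5.2}$$
which tends to $0$ if $\Delta\gg1+\sqrt\mu$. Under any law with independent edges, it also gives
$$\mathbb P(N=0)\le2/\mathbb EN.\tag{5.3}$$

### 5.3. A Fractional Moment Lemma

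For a pair $e=\{i,j\}$, the likelihood ratio of $\mathrm{Ber}((1+A)p_e)$ to $\mathrm{Ber}(p_e)$ is
$$\ell_e=1+A\,\frac{Y_e-p_e}{1-p_e}.$$
Fix $\mathcal C\in\mathcal S_k^\nu$ and one of its communities $B$. For $i\in B$, set $M_r=\prod_{j\ne i}\mathbb E_0\ell_{ij}^{\,r}$. This does not depend on the choice of $i$.

**Lemma 3.** *Suppose that $(1+A)p\le3/4$ and $\eta:=s^2A^2(1+A)p\to0$. All tests are powerless, even when $\mathcal C$ is known, if either*

**(a)** *$n^{1-\alpha r}M_r\to0$ for some fixed $r\in(1,2]$, or*

**(b)** *$n^{1-2\alpha}(M_2-1)\to0$.*

Part (b) is the ordinary second moment bound, and is needed only for Theorem 1.

## Appendix A. Proofs of Main Results

### A.1. Proof of Theorem 1

**i.** The number of edges $N$ satisfies $\operatorname{Var}N\le\mathbb EN$ under both hypotheses, and $\mu\le na$. So the Type I error is at most $K_n^{-2}$.

Under $H_1$, at least $s(n-1)/2$ edge probabilities rise by at least $\min(Aq,1/2)$. Hence
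$$\Delta/\sqrt{na}\gtrsim\min\big(sA\sqrt{a/n},\,s\big)\to\infty.$$
Let $K_n$ diverge more slowly than this bound, and apply (5.2).

**ii.** Since $s^2\ge n$, we have $A^2a\to0$, so $A\to0$ and $\eta\to0$. Also $\mathbb E_0\ell_e^2\le1+2A^2p$, so $M_2-1=O(A^2a)$. Apply Lemma 3(b). ∎

### A.2. Proof of Theorem 2

We may assume that $A^2I=2\kappa\log n$ with $0<\kappa<c(\alpha)$. Then $A\to0$ and $\eta=O(s^2\log n/n)\to0$. Choose $\mathcal C$ and $B$ attaining the minimum $I$.

Under $\mathbb P_0$, the variable $\ell_e-1$ is centred, is bounded by $A$, and has variance $A^2p_e/(1-p_e)$. Expanding $(1+y)^r$ to second order gives
$$\log M_r\le(1+o(1))\frac{r(r-1)}2A^2I=\big(r(r-1)\kappa+o(1)\big)\log n.$$
By Lemma 3(a), it suffices to find $r\in(1,2]$ with
$$1-\alpha r+r(r-1)\kappa<0.$$
Take $r=2$ if $\alpha<3/4$, and $r=1/(1-\sqrt{1-\alpha})$ otherwise. In both cases the left side is increasing in $\kappa$ and vanishes at $\kappa=c(\alpha)$. ∎

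### A.3. Proof of Theorem 3

We may assume that $A^2J=2\kappa\log n$, where $\kappa$ is fixed and exceeds the constant in question. Then $A\to0$. Let $t/u\to x>0$, and take $N=N(t)$. By (5.1),
$$\mu=\mathbb E_0N(t)=n^{1-x^2+o(1)}.\tag{A.1}$$

Fix $\Theta\in\Xi(s,A)$. Each $D_i$ is increasing in the edges, so $\mathbb P_\Theta(D_i>t)\ge\mathbb P_0(D_i>t)$ for all $i$. If $\theta_i>1$, the edges at $i$ have means at least $(1+A)p_{ij}$. With exactly these means, $D_i$ would have expectation $A\sqrt{J_i}\ge u\sqrt\kappa$. So (5.1) gives, for each of these $s$ vertices,
$$\mathbb P_\Theta(D_i>t)\ge n^{-(x-\sqrt\kappa)_+^2+o(1)}.$$
This dominates the null probability $n^{-x^2+o(1)}$. Therefore
$$\Delta=\mathbb E_\Theta N(t)-\mu\ge n^{1-\alpha-(x-\sqrt\kappa)_+^2+o(1)}.\tag{A.2}$$

**i.** By Chebyshev's inequality and a union bound over $t$, the Type I error is at most $\sqrt{10\log n}/\log n\to0$.

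For the Type II error, take $x=\min\{1,2\sqrt{c(\alpha)}\}$ and $t=\lfloor xu\rfloor$, which is one of the integers examined by the test. Then $x>\sqrt{c(\alpha)}$, and in both ranges of $\alpha$,
$$1-\alpha-\big(x-\sqrt{c(\alpha)}\big)^2=\tfrac12(1-x^2)\ge0.$$
Since $\kappa>c(\alpha)$, (A.1) and (A.2) give $\Delta\ge n^\varepsilon(1+\sqrt\mu)$ for some $\varepsilon>0$ and all large $n$. By Lemma 2,
$$\sqrt{\log n\cdot\operatorname{Var}_0N(t)}\le\sqrt{2\mu\log n}\le\Delta/2.$$
So the test rejects whenever $N(t)>\mu+\Delta/2$. By (5.2), this has probability tending to $1$.

**ii.** Take $x=\sqrt{1+\delta}$ and $t=xu$. By (A.1), the Type I error is at most $\mu=n^{-\delta+o(1)}$. Since $\kappa>c_{\max}(\alpha)$, the exponent in (A.2) is positive for small $\delta$. Then $\mathbb E_\Theta N(t)\to\infty$, and (5.3) controls the Type II error. ∎

### A.4. Proof of Theorem 4

With a reliable first stage, the risk exceeds that of the test using the true $\mathcal C$ by at most $o(1)$. Parts **i** and **ii** thus follow from Theorem 3 and (3.2).

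It remains to show that the admissible search is reliable. We use the Chernoff bound: a sum of independent Bernoulli variables with mean $\lambda$ deviates from $\lambda$ by at least $\varepsilon\lambda$ with probability at most $2e^{-\varepsilon^2\lambda/3}$, for $0<\varepsilon<1$. Note that $g\asymp q$.

Under $H_0$, a vertex outside a true community $B$ has $\mathrm{Bin}(|B|,q)$ neighbours in $B$. So $\mathcal C$ is admissible except with probability at most $kn\,e^{-\Omega(b)}\to0$.

Now let all $\theta_i\ge1$, which covers both hypotheses, and fix $\mathcal C'\ne\mathcal C$ in $\mathcal S_k^\nu$. For each community $B$ of $\mathcal C$, choose a community $\phi(B)$ of $\mathcal C'$ containing at least $|B|/k$ of its vertices. Put $m=\sum_B|B\setminus\phi(B)|$. Both partitions have $k$ nonempty parts, so $m=0$ would force $\mathcal C'=\mathcal C$. Hence $m\ge1$.

Choose $B$ such that $U=B\setminus\phi(B)$ has at least $m/k$ vertices, and put $B'=\phi(B)$. We have
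$$|B\cap B'|\ge\frac n{k^2\nu}\ge\frac{|B'|}{k\nu^2}.$$
So the number of edges between the disjoint sets $U$ and $B'$ has mean at least $(q+2g)|U||B'|$. If $\mathcal C'$ is admissible, this number is at most $(q+g)|U||B'|$. By the Chernoff bound, this has probability $e^{-\Omega(bm)}$.

The partition $\mathcal C'$ is determined by $\phi$ and by the $m$ misplaced vertices with their labels. Hence at most $k^k(kn)^m$ partitions have a given $m$. The probability that some $\mathcal C'\ne\mathcal C$ is admissible is therefore at most
$$k^k\sum_{m\ge1}\big(kn\,e^{-\Omega(b)}\big)^m\to0.\qquad∎$$

### A.5. Proof of Theorem 5

We may assume that $A^2J=2\kappa\log n$ with $0<\kappa<c_{\max}(\alpha)$. Choose $\mathcal C$ and $B$ attaining $J$, and a set $S\subset B$ of size $s$. Fix $x<1$ so close to $1$ that
$$x-\sqrt\kappa>\sqrt{1-\alpha}\qquad\text{and}\qquad1-x^2<\alpha-\tfrac12.$$
Along the indices with $t_n\le xu$, the Type I error tends to $1$, by (A.1) and (5.3). So suppose that $t_n>xu$.

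Construct a sample from $\mathbb P_S$ by independently adding edges to a sample from $\mathbb P_0$. Let $D_i^0\le D_i$ be the statistics before and after. The sum of the two errors is at least
$$1-\sum_i\mathbb P(D_i^0\le t_n<D_i).$$
Since $Ap=O(\sqrt{a\log n}/n)$, we have $sAp\le n^{1/2-\alpha+o(1)}\to0$. It follows that $\mathbb ED_i=u\sqrt\kappa+o(1)$ for $i\in S$, and $\mathbb ED_i=o(1)$ for $i\notin S$.

By (5.1), the vertices in $S$ contribute at most $n^{1-\alpha-(x-\sqrt\kappa)^2+o(1)}\to0$ to the sum.

For $i\notin S$, the event requires an added edge $ij$ with $j\in S$. Each such edge is added with probability at most $Ap$. Conditioning on its addition leaves the other edges unchanged, and so shifts $D_i$ by at most $w_{ij}/\sigma_i=o(1)$. By (5.1), these vertices contribute at most
$$n\cdot sAp\cdot n^{-x^2+o(1)}\le n^{3/2-\alpha-x^2+o(1)}\to0.\qquad∎$$

### A.6. Proof of Theorem 6

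Here $\Lambda\to\infty$, $\Lambda=O(\log n)$ and $a\asymp\Lambda^{-1}\log n$.

**i.** We have $(1+A)p\to0$ and $\eta\to0$. Choose $r\in(1,2)$ with $\gamma r<1<\alpha r$. Since $\mathbb E_0\ell_e^r\le1+p(1+A)^r$, we get $\log M_r\le a\Lambda^{\gamma r}=o(\log n)$. Apply Lemma 3(a).

**ii.** We may assume that $\gamma<1$. Choose $\delta>0$ with $(1+\delta)(1-\gamma)<1-\alpha$, and put $t=\lceil(1+\delta)\log n/\log\Lambda\rceil$. Reject when some degree $d_i$ is at least $t$. Under $H_0$,
$$\mathbb P_0(d_i\ge t)\le\binom ntp^t\le(ea/t)^t=n^{-1-\delta+o(1)},$$
so the Type I error tends to $0$.

If $\theta_i\ge1+A$, then $d_i$ dominates a $\mathrm{Bin}(n-1,(1+A)q)$ variable, whose mean is $\lambda\asymp\Lambda^{\gamma-1}\log n$. The mass of this variable at $t$ is at least
$$(\lambda/t)^te^{-2\lambda}=n^{-(1+\delta)(1-\gamma)+o(1)}.$$
So the expected number of degrees at least $t$ diverges, and (5.3) applies. ∎

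## Appendix B. Proofs of Technical Lemmas

### B.1. Proof of Lemma 1

For fixed $h$, a second order expansion of the moment generating function of each summand gives
$$\mathbb Ee^{huZ}=e^{(h^2+o(1))u^2/2}=n^{h^2+o(1)}.$$
Markov's inequality with $h=x_+$ proves the upper bound.

For the lower bound, fix $\delta>0$. Put $h=x_++2\delta$ and $G=\{|Z/u-h|\le\delta\}$. Outside $G$, one of the two quantities $e^{\pm\delta u(Z-hu)}$ exceeds $n^{2\delta^2}$. Hence
$$\mathbb E[e^{huZ};G^c]\le\sum_\pm n^{-2\delta^2\mp2\delta h}\,\mathbb Ee^{(h\pm\delta)uZ}=n^{h^2-\delta^2+o(1)}.$$
This is negligible compared with $\mathbb Ee^{huZ}$, so
$$n^{h^2+o(1)}\le\mathbb E[e^{huZ};G]\le n^{2h(h+\delta)}\,\mathbb P(G).$$
For large $n$ we have $G\subseteq\{Z>t\}$, and thus $\mathbb P(Z>t)\ge n^{-h^2-2h\delta+o(1)}$. Let $\delta\downarrow0$. ∎

### B.2. Proof of Lemma 2

For $i\ne j$, let $g_{ij}=\mathbb E[f_i\mid Y_{ij}]-\mathbb Ef_i$. Given $Y_{ij}$, the variables $f_i$ and $f_j$ are independent. Therefore
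$$\operatorname{Cov}(f_i,f_j)=\mathbb E[g_{ij}g_{ji}]\le\tfrac12\big(\mathbb Eg_{ij}^2+\mathbb Eg_{ji}^2\big).$$
For fixed $i$, the $g_{ij}$ are the projections of $f_i-\mathbb Ef_i$ on mutually orthogonal subspaces. Bessel's inequality gives $\sum_{j\ne i}\mathbb Eg_{ij}^2\le\operatorname{Var}f_i$. Summing over $i$ yields
$$\operatorname{Var}N\le2\sum_i\operatorname{Var}f_i\le2\,\mathbb EN.\qquad∎$$

### B.3. Proof of Lemma 3

Let $m=|B|\asymp n$, and let $S,S'$ be independent uniform subsets of $B$ of size $s$. The risk of any test is at least $1-\mathrm{TV}(\mathbb P_0,\mathbb E_S\mathbb P_S)$, where $\mathbb E_S$ averages over $S$. We use Pinsker's inequality $\mathrm{TV}^2\le\mathrm{KL}/2$, and the bound $\mathrm{KL}(\mathrm{Ber}(y')\,\|\,\mathrm{Ber}(y))\le(y'-y)^2/(y(1-y))$.

*Step 1: raise each edge probability only once.* For $T\subseteq B$, let $\partial T$ be the set of pairs that meet $T$. Put
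$$L_T=\prod_{e\in\partial T}\ell_e,\qquad d\mathbb Q_T=L_T\,d\mathbb P_0.$$
The product laws $\mathbb P_S$ and $\mathbb Q_S$ differ only on the $\binom s2$ pairs inside $S$. There the means are $\min\{(1+A)^2p,1\}$ and $(1+A)p$ respectively. Each such pair contributes at most $4A^2(1+A)p$ to $\mathrm{KL}(\mathbb P_S\|\mathbb Q_S)$, so this divergence is at most $2\eta\to0$.

We may therefore replace $\mathbb E_S\mathbb P_S$ by $\bar{\mathbb Q}=\mathbb E_S\mathbb Q_S$, whose density is $L=\mathbb E_SL_S$. By Jensen's inequality,
$$(r-1)\,\mathrm{KL}(\bar{\mathbb Q}\|\mathbb P_0)\le\log\mathbb E_{\bar{\mathbb Q}}L^{r-1}.$$
So it suffices to show that $\mathbb E_{\mathbb Q_S}L^{r-1}\le1+o(1)$ uniformly in $S$, for one fixed $r\in(1,2]$.

*Step 2: condition on the overlap.* Fix $S$ and $S'$, and put $T=S\cap S'$. Let $\mathcal F_T$ be generated by the $Y_e$ with $e\in\partial T$. Then
$$\mathbb E_{\mathbb Q_S}[L_{S'}\mid\mathcal F_T]=L_T\prod_{e\in\partial S'\setminus\partial T}\mathbb E_{\mathbb Q_S}\ell_e\le e^{2\eta}L_T.\tag{B.1}$$
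Indeed, a factor equals $1$ unless $e\in\partial S$. In that case $e$ joins $S\setminus T$ to $S'\setminus T$, and the factor is $\mathbb E_0\ell_e^2\le1+2A^2p$. There are at most $s^2$ such pairs.

We also have, for every $T\subseteq S$,
$$\mathbb P(T\subseteq S')\le(s/m)^{|T|},\qquad\mathbb E_{\mathbb Q_S}L_T^{r-1}=\prod_{e\in\partial T}\mathbb E_0\ell_e^r\le M_r^{|T|}.\tag{B.2}$$
The last inequality holds because $\partial T$ is a union of $|T|$ stars and each factor is at least $1$.

*Step 3: sum over overlaps.* For (a), write
$$L=\sum_{T\subseteq S}W_T,\qquad W_T=\mathbb E_{S'}\big[L_{S'}\mathbf 1\{S\cap S'=T\}\big].$$
By (B.1) and (B.2), $\mathbb E_{\mathbb Q_S}[W_T\mid\mathcal F_T]\le e^{2\eta}(s/m)^{|T|}L_T$. The function $y\mapsto y^{r-1}$ is subadditive and concave. Using subadditivity, then Jensen's inequality given $\mathcal F_T$, and then (B.2), we get
$$\mathbb E_{\mathbb Q_S}L^{r-1}\le\sum_{T\subseteq S}\mathbb E_{\mathbb Q_S}W_T^{r-1}\le e^{2\eta}\sum_{T\subseteq S}\Big(\big(\tfrac sm\big)^{r-1}M_r\Big)^{|T|}=e^{2\eta}\Big(1+\big(\tfrac sm\big)^{r-1}M_r\Big)^s.$$
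This is $1+o(1)$, because $s(s/m)^{r-1}M_r=O(n^{1-\alpha r}M_r)\to0$.

For (b), take $r=2$. By (B.1) and (B.2),
$$\mathbb E_{\mathbb Q_S}L\le e^{2\eta}\,\mathbb E_{S'}M_2^{|S\cap S'|}=e^{2\eta}\sum_{T\subseteq S}(M_2-1)^{|T|}\,\mathbb P(T\subseteq S')\le e^{2\eta}\Big(1+\tfrac sm(M_2-1)\Big)^s.$$
This is $1+o(1)$, because $s^2/m=O(n^{1-2\alpha})$. ∎
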